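# A short proof that the topological q-expansion map is unique up to 3-homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies proved that a map of $E_\infty$-rings $\mathrm{tmf}\to KO[[q]][\frac12]$ is determined up to 3-homotopy by its effect on $K$-homology. He also proved a $p$-adic refinement for homotopy fixed points. We prove both theorems without obstruction theory or André–Quillen cohomology. The space of homotopies between two maps is corepresented by an algebra which, $K(1)$-locally, has one generator and one relation. Both lie in degree one, and the connectivity estimates follow.

## 1. Introduction

A *ring* or *algebra* in spectra always means an $E_\infty$ one. For points $f,f'$ of a space, $\mathrm{Path}(f,f')$ is the space of paths from $f$ to $f'$. An $n$-connected space is nonempty. A subscript $p$ denotes $p$-completion.

Following [D1], we say that a map of rings is *determined up to $n$-homotopy* by a set-valued invariant if every nonempty fibre of the invariant on the mapping space is $(n-1)$-connected. Equivalently, $\mathrm{Path}(f,f')$ is $(n-2)$-connected whenever $f$ and $f'$ have the same invariant.

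**Theorem A.** *Let $R$ be a $KO[\frac12]$-algebra whose homotopy is torsion-free and concentrated in degrees divisible by 4, such as $KO[[q]][\frac12]$, $KO((q))[\frac12]$ or $KO[\frac12]$. Then a ring map $\mathrm{tmf}\to R$ is determined up to 3-homotopy by its effect on $KU_0$. The same holds with $\mathrm{TMF}$ or $\mathrm{Tmf}$ as the source.*

For an odd prime $p$, write $K=KU_p$, with Bott class $u$, and put $K^\wedge_*X=\pi_*L_{K(1)}(K\wedge X)$. Let $G\le \mathbf Z_p^\times$ be a nontrivial finite subgroup, of order $g$. It acts by Adams operations on $K$, on $K[[q]]_p$ (fixing $q$), and on $\mathrm{tmf}_p$.

**Theorem B.** *A ring map $\mathrm{tmf}_p^{hG}\to K[[q]]_p^{hG}$ is determined up to $(2g-1)$-homotopy by its effect on $K^\wedge_0$.*

### Previous work

Theorem B is due to Davies. So is Theorem A for the three named targets and the sources $\mathrm{tmf}$ and $\mathrm{TMF}$ [D1, Theorems A and B]. Uniqueness up to 1-homotopy was known earlier in the $K(1)$-local setting; see [HL, Appendix A].

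Davies's proof is the only one I know of. It introduces reduced $\theta$-algebras, compares their André–Quillen cohomology with that of $\theta$-algebras, and derives a version of the Goerss–Hopkins spectral sequence [GH] based on $K^{hG}$. It then applies a vanishing theorem adapted from Behrens [B1] and Lawson–Naumann [LN]. That theorem requires the $K$-homology of the target and its continuous group cohomology.

### What is new

The main contribution is a proof that replaces this machinery by one fibre sequence. For suitable maps $f,f'$ into a $K(1)$-local ring $B$, Theorem 3.4 gives

$$\mathrm{Path}(f,f')\longrightarrow \Omega^{\infty+1}B\longrightarrow\Omega^{\infty+1}B .$$

This yields the existence of a homotopy and its higher uniqueness in one step. The sequence comes from two facts: the diagonal of a smooth curve is a divisor, and free $K(1)$-local algebras are as McClure computed them.

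The proof also gives the general target $R$ in Theorem A, and the source $\mathrm{Tmf}$, which the footnote to [D1, Theorem A] excludes. We use no result of [D1], and we do not revisit its applications to Adams operations.

Several ideas are borrowed.

- Hochschild homology corepresents loops in mapping spaces [MSV]. See [M2] for an application to étale and Galois extensions.
- Presenting a $K(1)$-local ring by a relation involving $\theta$ is Hopkins's method [H]. It gives cell structures on $L_{K(1)}\mathrm{tmf}$ at small primes [H, La, CV], and it computes strict units [LL, §4]. We apply it to the algebra corepresenting paths, where the relation is linear and can be found at every odd prime without calculation.
- Working over $K^{hG}$ and finishing with the arithmetic square follow [D1].

## 2. Quoted results

Besides standard formal properties of rings, localisations and the Künneth spectral sequence, we use the following.

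**(F) Free algebras** (McClure [Mc]; see [H] for this formulation). The ring $\pi_0$ of a $K(1)$-local ring carries a natural operation $\theta$ satisfying

$$\theta(x+y)=\theta x+\theta y-\sum_{0<i<p}\tfrac1p\tbinom pi x^iy^{p-i},\qquad \theta(xy)=x^p\,\theta y+y^p\,\theta x+p\,\theta x\,\theta y .$$

For a $K(1)$-local ring $B$, let $B\{x\}$ be the free $K(1)$-local $B$-algebra on a class of degree 0. It is the $K(1)$-localisation of the free $B$-module on the monomials in $x,\theta x,\theta^2x,\dots$.

**(T1)** $\pi_*\mathrm{tmf}\otimes\mathbf Q=\mathbf Q[c_4,c_6]$, with $|c_4|=8$ and $|c_6|=12$ [B2].

**(T2)** $KU_*\mathrm{tmf}$ is concentrated in even degrees. This follows by Conner–Floyd from the same fact for $MU_*\mathrm{tmf}$ [M1, §5].

**(T3)** For $p$ odd, $K^\wedge_*\mathrm{tmf}=V[u^{\pm1}]$, where $V$ is Katz's ring of $p$-adic modular functions [B1, §§5–7]. The ring $V$ is torsion-free and $p$-complete, and $V/p=\operatorname{colim}_{n\ge1}V_n$.

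Here $\operatorname{Spec}V_n$ is the Igusa curve, a smooth affine curve over $\mathbf F_p$. It is the $(\mathbf Z/p^n)^\times$-torsor of isomorphisms $\mu_{p^n}\cong\widehat E[p^n]$ over the ordinary locus of $\overline{\mathcal M}_{\mathrm{ell},\mathbf F_p}$, cusp included. The Adams operations of $K$ act by deck transformations.

**(T4)** On $\overline{\mathcal M}_{\mathrm{ell}}$ we have $\Omega^1\cong\omega^{-10}$. This combines the Kodaira–Spencer isomorphism $\Omega^1(\mathrm{cusp})\cong\omega^2$ [KM, §10.13] with the isomorphism $\mathcal O(\mathrm{cusp})\cong\omega^{12}$ given by $\Delta$.

The action of $G$ on $\mathrm{tmf}_p$ in Theorem B is constructed in [D2, Theorem B]. We use only the following property of it [D2, Theorem C]:

$$k\in G\text{ acts on }\pi_{4n}\mathrm{tmf}_p\otimes\mathbf Q\text{ as multiplication by }k^{2n}.\tag{$*$}$$

## 3. The fibre sequence

Fix an odd prime $p$ and $G$ as above. Put $L=K^{hG}$, so that $\pi_*L=\mathbf Z_p[u^{\pm g}]$.

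In this section all rings are $K(1)$-local $L$-algebras, and modules, tensor products and colimits are $K(1)$-localised. For $L$-modules this localisation is $p$-completion. It therefore changes nothing mod $p$, and equivalences can be checked mod $p$.

A *basis* of a $B$-module $M$ is a family of classes $m_i\in\pi_{d_i}M$ for which $\bigoplus\Sigma^{d_i}B\to M$ is an equivalence. Base change preserves bases.

### Exterior algebras have one relation

For any ring $B$ we have $\pi_0(B^{S^1})=\pi_0B\oplus\pi_1B$. The summand $\pi_1B$ is a square-zero ideal. It is the kernel of evaluation at the base point, so $\theta$ preserves it. The formulas in (F) then give

$$\theta(x+y)=\theta x+\theta y,\qquad \theta(ax)=\psi(a)\,\theta x\qquad(x,y\in\pi_1B,\ a\in\pi_0B),\tag{1}$$

where $\psi(a)=a^p+p\,\theta a$.

The next lemma is the well-known odd case of McClure's theorem. We derive it from (F) for completeness.

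**Lemma 3.1.** *The free $B$-algebra $B\{e\}$ on a class of degree 1 has as a basis the square-free monomials in $e,\theta e,\theta^2e,\dots$.*

*Proof.* Let $P=B\{x\}$ with $|x|=0$, and put $x_i=\theta^ix$. The augmentation $P\to B$ with $x\mapsto0$ kills every $x_i$. The pushout $B\otimes_PB$ corepresents the loop space of $\Omega^\infty(-)$, so it is $B\{e\}$.

The pushout square is a self-homotopy of $P\to B\to B\{e\}$, that is, a ring map $\sigma\colon P\to B\{e\}^{S^1}$. By construction $\sigma(x)=e$, and hence $\sigma(x_i)=\theta^ie$.

Extend the augmentation to $P$-module maps $P/x_i\to B$. By (F), their product

$$\operatorname{colim}_n\ (P/x_0\otimes_P\cdots\otimes_PP/x_n)\longrightarrow B$$

is an equivalence; this is the Koszul resolution. Now apply $B\otimes_P-$. The module $P/x_i$ becomes $B\oplus\Sigma B$. Its top class maps to the difference of the two nullhomotopies of $x_i$ in $B\otimes_PB$, which is $\pm\sigma(x_i)$. So the product of the maps $(1,\pm\theta^ie)\colon B\oplus\Sigma B\to B\{e\}$ is an equivalence. ∎

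**Lemma 3.2.** *Suppose $\pi_1B=0$, and let $C$ be a $B$-algebra with a basis $1,c$, where $|c|=1$. Then there is a fibre sequence*

$$\mathrm{Map}_B(C,B)\to\Omega^{\infty+1}B\to\Omega^{\infty+1}B .$$

*Proof.* Since $\pi_1C=\pi_0B\cdot c$, we have $\theta c=ac$ for some $a\in\pi_0B$. Put $r=\theta e-ae\in\pi_1B\{e\}$. By (1),

$$\theta^ir=\theta^{i+1}e-\psi^i(a)\,\theta^ie .$$

So the sequence $e,r,\theta r,\dots$ arises from $e,\theta e,\theta^2e,\dots$ by a unitriangular linear substitution. Such a substitution is an automorphism of the exterior algebra over $\pi_*B$ on these classes. (Odd classes square to zero because $p$ is odd.) By Lemma 3.1, the square-free monomials in $e,r,\theta r,\dots$ are therefore also a basis of $B\{e\}$.

Let $B\{r\}\to B\{e\}$ be the map from a free algebra that classifies $r$. By the previous paragraph and Lemma 3.1 for $B\{r\}$, the classes $1,e$ form a basis of $B\{e\}$ over $B\{r\}$. They therefore form a $B$-basis of the pushout $B\{e\}\otimes_{B\{r\}}B$ along $r\mapsto0$.

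The map $B\{e\}\to C$ with $e\mapsto c$ kills $r$, so it extends to this pushout. The extension takes a basis to a basis. Thus

$$C\simeq B\{e\}\otimes_{B\{r\}}B .$$

Apply $\mathrm{Map}_B(-,B)$. ∎

### Paths are corepresented by an exterior algebra

**Definition 3.3.** An $L$-algebra $A$ is a *curve* if

1. $\pi_*A$ is torsion-free and concentrated in degrees divisible by $2g$, and
2. $S=\pi_0A/p$ is the colimit of a sequence of étale maps $S_1\to S_2\to\cdots$ between smooth $\mathbf F_p$-algebras of pure dimension one.

In this case $\Omega^1_S=S\otimes_{S_1}\Omega^1_{S_1}$ is an invertible $S$-module.

**Theorem 3.4.** *Let $A$ be a curve and let $B$ be an $L$-algebra with $\pi_1B=0$. Let $f,f'\colon A\to B$ be $L$-algebra maps that agree on $\pi_0$. Assume that $\Omega^1_S$ is free or that $\pi_0B/p$ is a local ring. Then there is a fibre sequence*

$$\mathrm{Path}(f,f')\to\Omega^{\infty+1}B\to\Omega^{\infty+1}B .$$

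*In particular, if $\pi_iB=0$ for $0<i<2g$, then $\mathrm{Path}(f,f')$ is $(2g-3)$-connected.*

*Proof.* Let $D=A\otimes_LA$. Make $A$ a $D$-algebra by multiplication, and make $B$ a $D$-algebra by $(f,f')$. The path space is the fibre over $(f,f')$ of the diagonal

$$\mathrm{Map}_L(A,B)\to\mathrm{Map}_L(A,B)^2=\mathrm{Map}_L(D,B).$$

Hence

$$\mathrm{Path}(f,f')\simeq\mathrm{Map}_D(A,B)\simeq\mathrm{Map}_B(C,B),\qquad C=A\otimes_DB .$$

By Lemma 3.2, it suffices to find a basis $1,c$ of $C$ with $|c|=1$. Let $J$ be the fibre of $D\to A$. There is a cofibre sequence of $B$-modules

$$J\otimes_DB\to B\to C .\tag{2}$$

We show that its first term is equivalent to $B$ and that its first map is null.

Any $\mathbf F_p$-basis of $S$ lifts to an $L$-basis of $A$. So $\pi_*D$ is torsion-free, and $\pi_*D/p=(S\otimes S)[u^{\pm g}]$. The map $\pi_*D\to\pi_*A$ is split surjective. So $\pi_*J$ is torsion-free too, and

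$$\pi_*J/p=I[u^{\pm g}],\qquad I=\ker(S\otimes S\to S).$$

The diagonal of a smooth curve is an effective Cartier divisor, so each ideal $\ker(S_n\otimes S_n\to S_n)$ is invertible. Their colimit $I$ is therefore flat over $S\otimes S$.

Put $N=\pi_*(B/p)$, which is killed by $p$ because $p$ is odd. Since $p$ is a non-zero-divisor on $\pi_*D$ and on $\pi_*J$,

$$\mathrm{Tor}^{\pi_*D}_s(\pi_*J,N)=\mathrm{Tor}_s^{S\otimes S}(I,N),$$

and this vanishes for $s>0$. The Künneth spectral sequence [EKMM, IV.4.1] thus gives

$$\pi_*(J\otimes_DB/p)=I\otimes_{S\otimes S}N=\Omega^1_S\otimes_SN .\tag{3}$$

For the second equality, note that $I/I^2=\Omega^1_S$, and that $I$ kills $N$ because $f$ and $f'$ agree on $\pi_0$.

Under either assumption, $\Omega^1_S\otimes_S\pi_0B/p$ is free of rank one over $\pi_0B/p$. Write a generator as a finite sum $\sum dv_i\otimes b_i$ with $v_i\in\pi_0A$ and $b_i\in\pi_0B$. Put

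$$z=\sum(v_i\otimes1-1\otimes v_i)\otimes b_i\in\pi_0(J\otimes_DB).$$

By (3), the $B$-module map $z\colon B\to J\otimes_DB$ is an equivalence mod $p$, and hence an equivalence. The first map of (2) sends $z$ to $\sum(f(v_i)-f'(v_i))\,b_i=0$. So $C\simeq B\oplus\Sigma B$, with the unit as the first summand, as required.

Finally, if $\pi_iB=0$ for $0<i<2g$, then $\Omega^{\infty+1}B$ is $(2g-2)$-connected. The fibre of a map between two such spaces is $(2g-3)$-connected. ∎

## 4. Topological modular forms give a curve

We keep $p$, $G$ and $L$, and $\otimes$ of spectra still denotes the $K(1)$-local smash product.

**Lemma 4.1.** *Two homomorphisms from $V$ to a torsion-free, $p$-adically separated abelian group are equal if they agree on all the classes $u^{-2n}m$ with $m\in\pi_{4n}\mathrm{tmf}$.*

*Proof.* By (T1), these classes span $KU_0\mathrm{tmf}\otimes\mathbf Q$. So the two homomorphisms agree on the image of $KU_0\mathrm{tmf}\to V$. By (T2), the map $KU_0\mathrm{tmf}\to\pi_0(KU\wedge\mathrm{tmf}/p)=V/p$ is onto. Hence that image is $p$-adically dense. ∎

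**Lemma 4.2.** *Let $G$ act on the ring $\mathrm{tmf}_p$ so that $(*)$ holds. Then $A=L\otimes\mathrm{tmf}_p^{hG}$ is a curve, and $\pi_0A=V^G$.*

*Proof.* The order $g$ divides $p-1$ and so is invertible. Homotopy fixed points for $G$ therefore agree with homotopy orbits, and they commute with tensor products and with homotopy groups. Hence

$$\pi_*A=(V[u^{\pm1}])^{G\times G},$$

where the two factors act through $K$ and through $\mathrm{tmf}_p$.

By $(*)$, the diagonal subgroup fixes each class $u^{-2n}m$. By Lemma 4.1 it fixes all of $V$. Thus the two factors have the same invariants $V^G$ in $V$, and $(k,k)$ acts on $u^jV$ by $k^j$. It follows that $\pi_*A=V^G[u^{\pm g}]$, which gives condition 1.

By (T3), $V^G/p=\operatorname{colim}V_n^G$. Each $\operatorname{Spec}V_n^G$ is a normal curve over $\mathbf F_p$, and so is smooth. It remains to show that $V_n^G$ is étale over $V_1^G$, since a map between étale $V_1^G$-algebras is étale.

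The $p$-group $H=\ker((\mathbf Z/p^n)^\times\to\mathbf F_p^\times)$ acts freely on $\operatorname{Spec}V_n$, with quotient $\operatorname{Spec}V_1$. Suppose $h\in H$ fixes the $G$-orbit of a geometric point $x$, say $hx=kx$ with $k\in G$. Then $h^gx=x$, so $h^g=1$, so $h=1$. Thus $H$ acts freely on $\operatorname{Spec}V_n^G$, and the quotient map to $\operatorname{Spec}V_1^G$ is étale. ∎

## 5. Proofs of the theorems

### Proof of Theorem B

The ring $B=K[[q]]_p^{hG}$ is a $K(1)$-local $L$-algebra with $\pi_*B=\mathbf Z_p[[q]][u^{\pm g}]$. In particular $\pi_0B/p=\mathbf F_p[[q]]$ is local. With $A$ as in Lemma 4.2, there is an equivalence

$$\mathrm{Map}(\mathrm{tmf}_p^{hG},B)\simeq\mathrm{Map}_L(A,B).$$

It sends $f$ to the composite $\tilde f\colon A\xrightarrow{L\otimes f}L\otimes B\to B$.

Suppose $f$ and $f'$ agree on $K_0^\wedge$. The spectrum $L$ is a retract of $K$, so $L\otimes f$ and $L\otimes f'$ agree on $\pi_0$. Hence $\tilde f$ and $\tilde f'$ do too. By Theorem 3.4, $\mathrm{Path}(f,f')$ is $(2g-3)$-connected. ∎

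### Proof of Theorem A

Let $f,f'\colon\mathrm{tmf}\to R$ agree on $KU_0$. We must show that $\mathrm{Path}(f,f')$ is 1-connected.

There is a natural isomorphism $KU_0X\otimes\mathbf Q\cong\bigoplus_n\pi_{2n}X\otimes\mathbf Q$. Since $\pi_*R$ is even and torsion-free, $f$ and $f'$ agree on homotopy groups. This is the only consequence of the hypothesis that we use.

For an $R$-algebra $R'$, let $\Pi(R')$ be the space of paths between the two composites $\mathrm{tmf}\to R'$. The functor $\Pi$ preserves limits. Put $\widehat R=\prod_{p\text{ odd}}R_p$. Since 2 is invertible in $R$, the arithmetic square gives

$$\Pi(R)\simeq\Pi(R_{\mathbf Q})\times_{\Pi(\widehat R_{\mathbf Q})}\prod_{p\text{ odd}}\Pi(R_p).\tag{4}$$

As $\pi_*R$ is torsion-free, $\pi_*R_p$ is its degreewise $p$-adic completion, which is torsion-free and $p$-adically separated. In particular, all the rings in (4) have homotopy concentrated in degrees divisible by 4.

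*The rational terms.* Let $R'$ be $R_{\mathbf Q}$ or $\widehat R_{\mathbf Q}$. By (T1), $\mathrm{tmf}_{\mathbf Q}$ is the free rational ring on $c_4$ and $c_6$. So

$$\mathrm{Map}(\mathrm{tmf},R')\simeq\Omega^{\infty+8}R'\times\Omega^{\infty+12}R' .$$

The two maps lie in the same component, and that component is 3-connected. Hence $\Pi(R')$ is 2-connected.

*The $p$-adic terms.* Take $G=\{\pm1\}$, so that $L=KO_p$ and $R_p$ is a $K(1)$-local $L$-algebra. Let $G$ act trivially on $\mathrm{tmf}_p$. This action satisfies $(*)$, so by Lemma 4.2 the algebra $A=L\otimes\mathrm{tmf}$ is a curve with $\pi_0A=V$.

The module $\Omega^1_{V/p}$ is free by (T4). Indeed, the Igusa curves are étale over $\overline{\mathcal M}_{\mathrm{ell},\mathbf F_p}$, and the isomorphism $\mu_p\cong\widehat E[p]$ trivialises $\omega$ on them.

The $L$-algebra maps $A\to R_p$ induced by $f$ and $f'$ both send $u^{-2n}m$ to $u^{-2n}f(m)$. By Lemma 4.1 they agree on $\pi_0$. Theorem 3.4, with $g=2$, shows that $\Pi(R_p)$ is 1-connected.

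*Conclusion.* A pullback of 1-connected spaces over a 2-connected space is 1-connected. So (4) shows that $\Pi(R)$ is 1-connected, which proves the theorem for $\mathrm{tmf}$.

*The other sources.* It suffices to show that restriction to $\mathrm{tmf}$ does not change path spaces. For $\mathrm{TMF}=\mathrm{tmf}[\Delta^{-24}]$, this is the universal property of localisation.

For $\mathrm{Tmf}$, we check the terms of (4). The cofibre $M$ of $\mathrm{tmf}\to\mathrm{Tmf}$ is bounded above. It is therefore $K(1)$-acyclic, and the $p$-adic terms are unchanged.

For the same reason, $M_{\mathbf Q}$ is built by extensions and colimits from shifts of the module $\mathbf Q=\mathrm{tmf}_{\mathbf Q}/(c_4,c_6)$. We have $\mathrm{Tmf}_{\mathbf Q}/(c_4,c_6)=0$, because $c_4$ and $c_6$ have no common zero on $\overline{\mathcal M}_{\mathrm{ell}}[\frac16]$. Hence $\mathrm{Tmf}_{\mathbf Q}\wedge_{\mathrm{tmf}_{\mathbf Q}}M_{\mathbf Q}=0$, and so

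$$\mathrm{Tmf}_{\mathbf Q}\wedge_{\mathrm{tmf}_{\mathbf Q}}\mathrm{Tmf}_{\mathbf Q}\simeq\mathrm{Tmf}_{\mathbf Q}.$$

This says that $\mathrm{Map}(\mathrm{Tmf},R')\to\mathrm{Map}(\mathrm{tmf},R')$ is an inclusion of components for every rational ring $R'$. So the rational terms are unchanged as well. ∎
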